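# Hölder continuity in first-order mean field games: arbitrary couplings in the stationary case and a sharp threshold in the time-dependent case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alharbi, Di Fazio, Gomes and Ucer proved that the value function of a stationary first-order mean field game with power growth is locally Hölder continuous. We remove the power law and every upper growth bound. The one growth condition that remains is necessary and sufficient for the Harnack inequality. We then consider time-dependent systems with Hamiltonians modelled on $|p|^\alpha-m^\beta$ and measurable coefficients. The value function is always locally bounded. It is Hölder continuous on $\{m>0\}$ for all such Hamiltonians if and only if $\beta\le\alpha/d$. The counterexample also gives bounded discontinuous solutions of anisotropic elliptic equations.

## 1. Introduction and results

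We study the stationary system
$$H(x,Du,m)=0,\qquad \operatorname{div}j=0,\qquad j=mD_pH(x,Du,m),\tag{1.1}$$
in an open set $\Omega\subset\mathbb R^d$, and its time-dependent version
$$-u_t+H(t,x,Du,m)=0,\qquad m_t-\operatorname{div}j=0.\tag{1.2}$$
Suprema, infima and oscillations are essential ones. We write $X\simeq Y$ if $X/Y$ lies between two positive constants, and $\alpha'=\alpha/(\alpha-1)$.

### 1.1 Previous results

The main theorem of [1] states that $u$ in (1.1) is locally Hölder continuous. Its assumptions are modelled on $|p|^\alpha/m^\tau-m^\beta$, with $\alpha>1$, $0\le\tau<1$ and $\beta>\tau/(\alpha-1)$. By [1, Lemma 2.5], the solutions considered there, which have $u\in W^{1,\gamma}_{\rm loc}$ for a certain $\gamma>1$, satisfy
$$|j|\le C|Du|^{\gamma-1}+C,\qquad j\cdot Du\ge C^{-1}|Du|^\gamma-C.\tag{1.3}$$
The method of Moser, Serrin and Trudinger then applies. Lieberman's theory [12] treats the more general case $|j|\simeq g(|Du|)$, with $sg'(s)/g(s)$ bounded above and away from zero. The generalized Orlicz theory [10] also assumes an upper growth bound.

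For (1.2) with $H$ modelled on $|p|^\alpha-m^\beta$, Cardaliaguet [2] obtained a Hölder continuous value function when $\beta<\alpha/d$; see also [3]. The proof uses an estimate of Cardaliaguet and Silvestre [5] that does not depend on the regularity of the coefficients. Weak solutions exist without this restriction [4, 9], but [9] still records it as the condition that ensures Hölder continuity. More is known for smooth monotone data [14].

### 1.2 The stationary system

Let $g:[1,\infty)\to(0,\infty)$ be nondecreasing and let $\Lambda\ge1$. Define $\mathcal S(g,\Lambda)$ to be the class of pairs $(u,j)$ such that
$$u\in W^{1,1}_{\rm loc}(\Omega),\qquad |j|(1+|Du|)\in L^1_{\rm loc}(\Omega),\qquad \operatorname{div}j=0,$$
and, almost everywhere,
$$|j|\le\Lambda\, g\big(\Lambda(1+|Du|)\big),\tag{S1}$$
$$|j|\ge\Lambda^{-1}g(|Du|/\Lambda)\quad\text{and}\quad j\cdot Du\ge\Lambda^{-1}|j||Du|\qquad\text{where }|Du|\ge\Lambda.\tag{S2}$$

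**Theorem A.** *Consider the condition*
$$\text{there is }K>1\text{ such that }g(Ks)\ge2g(s)\text{ for all }s\ge1.\tag{G}$$

*(a) If (G) holds, there are $\mu\in(0,1)$ and $C$, depending only on $d,\Lambda,K$, such that for all $(u,j)\in\mathcal S(g,\Lambda)$ and $B_{2R}\Subset\Omega$,*
$$\sup_{B_R}|u|+R^\mu[u]_{C^\mu(B_R)}\le C\Big(R^{-d}\int_{B_{2R}}|u|+R\Big).\tag{1.4}$$
*If also $u\ge0$ in $B_{2R}$, then*
$$\sup_{B_R}u\le C\big(\inf_{B_R}u+R\big).\tag{1.5}$$

*(b) If (G) fails, no constant $C$ makes (1.5) true on $\mathcal S(g,2)$.*

By (1.3), the main theorem and the Harnack inequality of [1] follow from the case $g(s)=s^{\gamma-1}$. In Theorem A, $g$ may grow arbitrarily fast, jump, or alternate between slow and fast growth. This allows arbitrary nondecreasing unbounded couplings.

**Corollary.** *Let $H=m^{-\tau}H_0(x,p)-b(x)f(m)$, where $0\le\tau<1$, $\Lambda^{-1}\le b\le\Lambda$, and, for some $\alpha>1$,*
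$$\Lambda^{-1}|p|^\alpha-\Lambda\le H_0\le\Lambda(1+|p|)^\alpha,\quad |D_pH_0|\le\Lambda(1+|p|)^{\alpha-1},\quad p\cdot D_pH_0\ge\Lambda^{-1}|p|^\alpha-\Lambda.$$
*Let $f:(0,\infty)\to\mathbb R$ be any nondecreasing function with $f(1)\le1$ and $f(\infty)=\infty$. Let $u\in W^{1,1}_{\rm loc}$ and $m\ge0$ satisfy $H=0$ on $\{m>0\}$ and $H_0(x,Du)\le\Lambda$ on $\{m=0\}$. Suppose $j=m^{1-\tau}D_pH_0(x,Du)$ is divergence free and $|j|(1+|Du|)\in L^1_{\rm loc}$.*

*Then (1.4) and (1.5) hold with $\mu$ and $C$ depending only on $d,\alpha,\Lambda$, and not on $f$ or $\tau$.*

The condition on $\{m=0\}$ follows from the subsolution condition imposed there in [1].

### 1.3 The time-dependent system

Fix $\alpha>1$ and $\beta>0$, and from now on put
$$q=1+1/\beta,\qquad\gamma=\alpha q.$$
Let $H$ be measurable in $(t,x)$, with $H$ and $D_pH$ continuous in $(p,m)\in\mathbb R^d\times[0,\infty)$. We assume only that $H$ and $L:=p\cdot D_pH-H$ are coercive:
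$$H\ge\Lambda^{-1}|p|^\alpha-\Lambda m^\beta-\Lambda,\qquad L\ge\Lambda^{-1}\big(|D_pH|^{\alpha'}+m^\beta\big)-\Lambda.\tag{T}$$
No convexity, monotonicity or separability is required.

Evaluate $H$, $L$ and $V:=D_pH$ at $(t,x,Du,m)$, and put $j=mV$. A *weak solution* of (1.2) in an open set $O\subset\mathbb R^{1+d}$ is a pair $(u,m)$ with
$$0\le m\in L^{\beta+1}_{\rm loc},\qquad u\in L^\gamma_{\rm loc},\qquad Du\in L^\alpha_{\rm loc},\qquad H,\ mL\in L^1_{\rm loc},$$
such that, in distributions,
$$u_t\ge H,\qquad m_t=\operatorname{div}j,\qquad \partial_t(mu)-\operatorname{div}(ju)=-mL.\tag{W}$$
Hölder's inequality gives $j\in L^{\gamma'}_{\rm loc}$, so the products are defined. The last equation is the local form of the usual energy identity [4]; see the remark after Lemma 3.1.

**Theorem B.** *Assume (T), and let $(u,m)$ be a weak solution.*

*(a) For every $\beta>0$, $u\in L^\infty_{\rm loc}(O)$.*

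*(b) There is $\beta_*=\beta_*(d,\alpha,\Lambda)>\alpha/d$ with the following property. If $\beta\le\beta_*$, then, after removal of a null set, $u$ is Hölder continuous on $\{m>0\}\cap O'$ for every $O'\Subset O$. The exponent depends only on $d,\alpha,\beta,\Lambda$.*

The restriction to $\{m>0\}$ is necessary: $m=0$, $u=1_{\{t>0\}}$ is a weak solution for $H=|p|^\alpha-m^\beta$. The new range in Theorem B is $\beta\ge\alpha/d$.

**Theorem C.** *Let $d\ge1$. In each case below there are measurable coefficients on $\mathbb R^{1+d}$, bounded above and away from zero, and a weak solution of locally finite energy for which $u$ is bounded and has no representative continuous at the origin.*

*(a) System (1.2) with*
$$H=\frac{a(t,x)}\alpha|p|^\alpha-b(t,x)m^\beta,\qquad\text{for any }\alpha>1,\ \beta>\alpha/d.$$
*Here $m>0$ a.e., $u\in W^{1,q}_{\rm loc}$, and the Hamilton–Jacobi equation holds a.e.*

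*(b) System (1.1) in $\mathbb R^{1+d}$, with $p=(p_0,p')$ and*
$$H=\frac{a_0}{\alpha_0}|p_0|^{\alpha_0}+\frac{a_1}{\alpha_1}|p'|^{\alpha_1}-bm^\beta,\qquad\text{for any }1<\alpha_0<\alpha_1\text{ with }\frac1{\alpha_0}+\frac d{\alpha_1}>1+\frac1\beta.$$

*(c) The equation $\sum_{i=0}^d\partial_i\big(a_i|\partial_iu|^{s_i-2}\partial_iu\big)=0$, for any $1<s_0<s_1=\dots=s_d$ with $\sum_i1/s_i>1$.*

Thus **Hölder continuity on $\{m>0\}$ holds for all Hamiltonians satisfying (T) if and only if $\beta\le\alpha/d$.** The Hamiltonian in (a) is convex, separable and monotone, and it satisfies the assumptions of [1] uniformly in $t$. Its coefficients are discontinuous. We do not decide the supercritical case for continuous coefficients.

Part (b) shows that Theorem A needs some isotropy assumption. For equations as in (c), continuity of bounded solutions is a long-standing question. It holds when the exponents are sufficiently close, depending on the data [7], and it has been obtained for certain equations with $s_0=2<s_1=\dots=s_d$ [13]. Part (c) shows that results of the latter kind cannot cover all such exponents with arbitrary measurable coefficients in all $d+1$ directions.

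**Borrowed ideas.** We use De Giorgi's method in the form of [11], the Krylov–Safonov point selection argument, and intrinsic scaling [6]. The use of a renormalized energy identity follows [15]. The alternative in Lemma 3.3 is modelled on [5].

## 2. Proof of Theorem A

We use two standard facts. First, if $Y_{n+1}\le C^{n+1}Y_n^{1+\kappa}$ with $\kappa>0$, and $Y_0$ is small in terms of $C$ and $\kappa$, then $Y_n\to0$. Second, if $w\in W^{1,1}(B)$ vanishes on a fixed fraction of the ball $B$, and $A$ is measurable, then
$$|w(x)|\le C\int_B\frac{|Dw(y)|}{|x-y|^{d-1}}\,dy\quad\text{a.e. in }B,\qquad\int_A\frac{dy}{|x-y|^{d-1}}\le C|A|^{1/d}.\tag{2.1}$$
See [8, Lemmas 7.12 and 7.16].

The class $\mathcal S(g,\Lambda)$ is invariant under $(u,j)\mapsto(c\pm u,\pm j)$ and under $(u,j)\mapsto(u(R\,\cdot)/R,\ j(R\,\cdot))$.

**Step 1: test functions.** Put $\mathcal E=(1+|j|)(1+|Du|)\in L^1_{\rm loc}$. For a.e. $x$ and $y$,
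$$(1+|j(x)|)(1+|Du(y)|)\le2\Lambda^2\big(\mathcal E(x)+\mathcal E(y)\big).\tag{2.2}$$
This is clear if $|Du(y)|\le\Lambda^2(1+|Du(x)|)$. Otherwise (S1) and (S2) give $|j(x)|\le\Lambda g(|Du(y)|/\Lambda)\le\Lambda^2|j(y)|$, and (2.2) follows again.

Let $\phi\in W^{1,1}$ have compact support and satisfy $|D\phi|\le C(1+|Du|)$. By (2.2), its mollifications satisfy $|j||D\phi_\delta|\le C(\mathcal E+\mathcal E_\delta)$, and the right side converges in $L^1_{\rm loc}$. Generalized dominated convergence gives
$$\int j\cdot D\phi=0.\tag{2.3}$$

**Step 2: local boundedness.** Fix $B_{2R}\Subset\Omega$. In this step only, constants may depend on $g$ and $R$. By (S1) and (S2), $\mathcal E\le C_1\,j\cdot Du+C_2$. Put
$$B^n=B_{R(1+2^{-n})},\quad w_n=(u-k+2^{-n})_+,\quad A_n=\{w_n>0\}\cap B^n,\quad Y_n=\int_{A_n}\mathcal E\ge|A_n|.$$
Take $\phi=\xi\min(w_{n+1},M)$ in (2.3), where $\xi$ is a cutoff between $B^{n+1}$ and $B^n$, and let $M\to\infty$. This gives
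$$Y_{n+1}\le C2^n\int_{B^n}|j|w_{n+1}+C|\{w_{n+1}>0\}\cap B^n|\le C2^n\int_{A_n}(1+|j|)w_n.$$
For large $k$ we have $|A_0|\le|B_R|/2$. Then (2.1) and (2.2) give
$$Y_{n+1}\le C2^n\int_{A_n}\int_{A_n}\frac{\mathcal E(x)+\mathcal E(y)}{|x-y|^{d-1}}\,dx\,dy\le C2^nY_n^{1+1/d}.$$
Since $Y_0\to0$ as $k\to\infty$, we get $u\le k$ in $B_R$ for some $k$. The same argument applies to $-u$.

**Step 3: an energy estimate in which $g$ cancels.** Let $\sigma=1+\log2/\log K$. Condition (G) gives
$$g(s')\ge\tfrac12(s'/s)^{\sigma-1}g(s)\qquad(s'\ge s\ge1).\tag{2.4}$$
Suppose $u\ge0$ in $B_4$, and write $A_{h,r}=\{u<h\}\cap B_r$. We claim that, for $h\ge1$ and $2\le r<\rho\le4$,
$$\int_{A_{h,r}}|Du|^\sigma\le C\Big(\frac h{\rho-r}\Big)^\sigma|A_{h,\rho}|.\tag{2.5}$$

We compare $u$ with a cutoff instead of multiplying by one. Choose $\psi\in C_c^\infty(B_\rho)$ with $0\le\psi\le h$, $\psi=h$ on $B_r$, and $|D\psi|\le\lambda:=2h/(\rho-r)$. Note that $\lambda\ge1$. With $S=\{u<\psi\}\cap B_4$, the test function $(\psi-u)_+$ gives
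$$\int_Sj\cdot(Du-D\psi)=0.$$
Put $s=2\Lambda\lambda$ and $s_1=2\Lambda s$. The integrand has the following lower bounds.

- Where $|Du|<s$, it is at least $-s_1g(s_1)$, by (S1).
- Where $|Du|\ge s$, it is at least $|j||Du|/(2\Lambda)\ge0$, by (S2).
- Where $|Du|\ge\Lambda s_1$, it is therefore at least $c\,s_1g(s_1)(|Du|/s_1)^\sigma$, by (S2) and (2.4).

Dividing by $s_1g(s_1)$, we obtain $\int_S|Du|^\sigma\le Cs_1^\sigma|S|$. Since $A_{h,r}\subset S\subset A_{h,\rho}$, this proves (2.5).

**Step 4: a growth lemma.** There is $\eta=\eta(d,\Lambda,K)\in(0,1)$ such that
$$u\ge0\text{ in }B_{4R},\quad|\{u\ge k\}\cap B_R|\ge\tfrac12|B_R|\quad\Longrightarrow\quad\inf_{B_{2R}}u\ge\eta k-R.\tag{2.6}$$

Scale to $R=1$. Let $\eta=2^{-N-1}$, with $N$ to be chosen. We may assume $\eta k\ge1$. For $1\le l<h\le k$ and $2\le r<\rho\le4$, apply (2.1) to $\min\{(h-u)_+,h-l\}$ in $B_r$ and integrate over $A_{l,r}$. Hölder's inequality and (2.5) give
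$$(h-l)|A_{l,r}|\le\frac{Ch}{\rho-r}\,|A_{h,\rho}|^{1/d+1/\sigma}\,|A_{h,r}\setminus A_{l,r}|^{1/\sigma'}.\tag{2.7}$$
Take $r=3$, $\rho=4$, $h=2^{-i}k$ and $l=h/2$. Raising to the power $\sigma'$ and summing over $0\le i<N$ gives
$$|A_{2^{-N}k,3}|\le CN^{-1/\sigma'}.$$
Next put $y_n=|A_{\eta k(1+2^{-n}),\,2+2^{-n}}|$. By (2.7), $y_{n+1}\le C4^ny_n^{1+1/d}$, with $C$ independent of $N$. For $N$ large, $y_n\to0$. This proves (2.6).

**Step 5: proof of (a).** Apply (2.6) to $u-\inf_{B_{4R}}u$ or to $\sup_{B_{4R}}u-u$, with $k=\frac12\operatorname{osc}_{B_{4R}}u$. We get
$$\operatorname{osc}_{B_{2R}}u\le(1-\eta/2)\operatorname{osc}_{B_{4R}}u+R.$$
Iteration gives $\mu\in(0,1)$ such that
$$\operatorname{osc}_{B_r}u\le C(r/\rho)^\mu\big(\operatorname{osc}_{B_\rho}u+\rho\big)\qquad(r\le\rho,\ B_\rho\Subset\Omega).\tag{2.8}$$
In particular $u$ is continuous.

Suppose now that $B_{20}\Subset\Omega$ and $u\not\equiv0$ in $B_2$. For $b>0$, let $x_0$ maximize $(2-|x|)^b|u(x)|$ on $\overline B_2$. Put $M=|u(x_0)|$ and $\rho=1-|x_0|/2$. Then
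$$\sup_{B_1}|u|\le(2\rho)^bM,\qquad|u|\le2^bM\ \text{ in }B_\rho(x_0).$$
If $M\le1$, then $\sup_{B_1}|u|\le2^b$. If $M>1$, then (2.8) gives $|u|\ge M/2$ in $B_{\epsilon\rho}(x_0)$, with $\epsilon\in(0,1)$ depending only on $b,d,\Lambda,K$. The choice $b=d$ yields
$$\sup_{B_1}|u|\le C\Big(\int_{B_2}|u|+1\Big).$$

If $u\ge0$ in $B_{20}$, choose $b=\log_2(1/\eta)$ instead. By (2.6), the function $I(r)=\inf_{B_r(x_0)}u+r$ satisfies $I(2r)\ge\eta I(r)$ for $r\le4$. When $M>1$, iterate from $r=\epsilon\rho$ until the radius lies in $[3,6)$. This gives $\inf_{B_1}u+6\ge c\rho^bM$. In either case,
$$\sup_{B_1}u\le C(\inf_{B_1}u+1).$$
Scaling, covering and chaining balls, together with (2.8), give (1.4) and (1.5).

**Step 6: proof of (b).** For each $K>1$ there is $s\ge1$ with $g(Ks)<2g(s)$. Put
$$u=s(x_1+2)+(K-1)s\,(x_1)_+,\qquad j=g(s)e_1.$$
This pair belongs to $\mathcal S(g,2)$, and $u\ge0$ in $B_2$. However, $\sup_{B_1}u\ge Ks$, while $\inf_{B_1}u+1\le2s$. ∎

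**Proof of the Corollary.** For $s\ge1$ put
$$M(s)=\sup\{m>0:m^\tau f(m)\le s^\alpha\}\in[1,\infty),\qquad g(s)=s^{\alpha-1}M(s)^{1-\tau}.$$
Then (G) holds with $K=2^{1/(\alpha-1)}$. Let $C=C(\alpha,\Lambda)$ be large. On $\{m>0\}$ we have $m^\tau f(m)=H_0/b$, so $m\le M(C(1+|Du|))$.

Where $|Du|\ge C$, we have $m>0$ and $m^\tau f(m)>(|Du|/C)^\alpha$. The function $m^\tau f(m)$ is nondecreasing where it is positive, so $m\ge M(|Du|/C)$ there.

The bounds on $D_pH_0$ now give (S1) and (S2), with a constant depending only on $\alpha$ and $\Lambda$. ∎

## 3. Proof of Theorem B

Write $z=(t,x)$, $\|z\|=\max(|t|^{1/\alpha},|x|)$ and $Q_\rho=\{\|z\|<\rho\}$. Constants in the lemmas depend only on $d,\alpha,\beta,\Lambda$, and are uniform for $\beta$ in compact subsets of $(0,\infty)$.

For $0<\varepsilon\le1$, let $(\mathrm T_\varepsilon)$ denote (T) with both additive constants $-\Lambda$ replaced by $-\Lambda\varepsilon$. The lemmas are stated under $(\mathrm T_\varepsilon)$. Put $G=\Lambda(m^\beta+\varepsilon)\in L^q_{\rm loc}$.

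We use two symmetries. The first is $(u,m)(t,x)\mapsto(-u,m)(-t,x)$, with Hamiltonian $H(-t,x,-p,m)$. The second is scaling. For $\omega,r>0$, put $\lambda=\omega/r$ and $T=r^\alpha\omega^{1-\alpha}$. Then
$$\tilde u=\omega^{-1}\big(u(Tt,rx)-c\big),\qquad\tilde m=\lambda^{-\alpha/\beta}m(Tt,rx)\tag{3.1}$$
is a weak solution for the Hamiltonian $\lambda^{-\alpha}H(Tt,rx,\lambda p,\lambda^{\alpha/\beta}m)$. The constant $\Lambda$ is unchanged, and $\varepsilon$ becomes $\lambda^{-\alpha}\varepsilon$.

**Lemma 3.1.** *If $\psi$ is smooth and $w=(\pm(u-\psi))_+$, then*
$$\partial_t(mw)-\operatorname{div}(jw)=\mp1_{\{w>0\}}\,m\,(L+\psi_t-V\cdot D\psi).\tag{3.2}$$
*If $\psi$ is constant and $0\le\xi\le1$ is Lipschitz with compact support, then*
$$\int_{\{w>0\}}\xi^\gamma m^{\beta+1}\le C\int_{\{w>0,\ m>0,\ \xi>0\}}\big(w|\xi_t|+w^\alpha|D\xi|^\alpha+\varepsilon\big)^q.\tag{3.3}$$

*Proof.* Let the subscript $\delta$ denote mollification in $(t,x)$, and put
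$$\mathcal R_\delta=m\,\partial_tu_\delta-j\cdot Du_\delta+mL=\partial_t(mu_\delta)-\operatorname{div}(ju_\delta)+mL.$$
By (W), $\mathcal R_\delta\to0$ in distributions. The inequality $u_t\ge H$ and the inequalities of Jensen and Young give
$$\mathcal R_\delta\ge m(H_\delta-V\cdot Du_\delta+L)\ge-mG_\delta-Cm|V|^{\alpha'}-m|L|.$$
The middle expression tends to $0$ a.e., and the last one converges in $L^1_{\rm loc}$. Hence the negative part of $\mathcal R_\delta$ tends to $0$ in $L^1_{\rm loc}$. Together with the distributional convergence, this gives $\mathcal R_\delta\to0$ in $L^1_{\rm loc}$.

For $\Phi\in C^1$ with bounded derivative, the continuity equation gives
$$\partial_t\big(m\Phi(u_\delta-\psi)\big)-\operatorname{div}\big(j\Phi(u_\delta-\psi)\big)=\Phi'(u_\delta-\psi)\big(\mathcal R_\delta-m(L+\psi_t-V\cdot D\psi)\big).$$
Let $\delta\to0$. Then let $\Phi(s)\to(\pm s)_+$, with $\Phi'(s)\to\pm1_{\{\pm s>0\}}$ boundedly. This proves (3.2).

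For (3.3), test (3.2) with $\xi^\gamma$. Use the lower bound on $L$, and absorb the term containing $V$ by Young's inequality. This gives
$$\int_{\{w>0\}}\xi^\gamma m^{\beta+1}\le C\int_{\{w>0\}}\xi^{\gamma-\alpha}m\,\big(w|\xi_t|+w^\alpha|D\xi|^\alpha+\varepsilon\big).$$
Since $(\gamma-\alpha)(\beta+1)=\gamma$, Hölder's inequality finishes the proof. ∎

**Remark.** On $(0,T)\times\mathbb T^d$, with $m_0\in L^\infty$, $u_T\in C^1$ and $u\in BV$, one usually requires $u(T)\le u_T$ and
$$\iint mL=\int m_0u(0)-\int u_T\,dm(T).$$
If our integrability conditions hold globally, this implies the last equation in (W). Indeed, for $t>T$ extend $u$ by $u_T$, $H$ by $0$, and $G$ by a large constant, and mollify forward in time. The global identity gives $\iint\mathcal R_\delta\to0$. The negative part of $\mathcal R_\delta$ tends to zero as above, so $\mathcal R_\delta\to0$ in $L^1$.

In what follows, $v$ is either $u$, or the truncation $\min(u_+,1)$ in a domain where $0\le u\le1$ on $\{m>0\}$. In both cases $v=u$ on $\{m>0\}$, so (3.3) holds for $v$.

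Mollification gives $\partial_t\Phi(u)\ge\Phi'(u)H$ for nondecreasing Lipschitz $\Phi\in C^1$. By approximation,
$$v_t\ge\Lambda^{-1}|Dv|^\alpha-G.\tag{3.4}$$

**Lemma 3.2.** *There is $\nu>0$ such that, if $Q_2\Subset O$ and $\int_{Q_2}(\pm(v-k))_+^\gamma\le\nu$, then $\pm(v-k)\le1/8$ in $Q_1$.*

*Proof.* By symmetry, consider the upper sign. Put
$$Q^n=Q_{1+2^{-n}},\quad B^n=B_{1+2^{-n}},\quad w_n=\big(v-k-\tfrac18(1-2^{-n})\big)_+,\quad Y_n=\int_{Q^n}w_n^\gamma.$$
Write $w=w_{n+1}$ and $s=\gamma-\alpha$. Chebyshev's inequality and (3.3) give
$$|\{w>0\}\cap Q^n|+\int_{\{w>0\}\cap Q^{n+1}}G^q\le C^{n+1}Y_n.\tag{3.5}$$
We have $Gw^s\le G^q1_{\{w>0\}}+w^\gamma$ and $w^{s+1}\le w^\gamma+1_{\{w>0\}}$. Apply the chain rule to (3.4), first with multiplier $\min(w,M)^s$, and let $M\to\infty$. This gives
$$\frac{\partial_tw^{s+1}}{s+1}\ge\Lambda^{-1}w^s|Dw|^\alpha-Gw^s.$$
Multiply by a cutoff between $Q^{n+2}$ and $Q^{n+1}$, and integrate over times later than $t$. By (3.5),
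$$\sup_t\int_{B^{n+2}}w^{s+1}\,dx+\int_{Q^{n+2}}w^s|Dw|^\alpha\le C^{n+1}Y_n,\tag{3.6}$$
where $t$ ranges over the time interval of $Q^{n+2}$.

Let $\phi=\xi(x)w_{n+2}^q$, where $\xi$ is a cutoff between $B^{n+3}$ and $B^{n+2}$. Since $\alpha(q-1)=s$, (3.6) gives
$$\sup_t|\{\phi(t,\cdot)>0\}|+\int_{Q^{n+2}}|D\phi|^\alpha\le C^{n+1}Y_n.$$
On each time slice, the Sobolev and Hölder inequalities give $\int\phi^\alpha\le C|\{\phi>0\}|^{\alpha/d}\int|D\phi|^\alpha$. Hence
$$Y_{n+3}\le C^{n+1}Y_n^{1+\alpha/d}.$$
If $\nu$ is small, then $Y_{3n}\to0$. ∎

Theorem B(a) follows by rescaling a small cylinder to $Q_2$ and taking $|k|$ large.

**Lemma 3.3.** *There are $R>2$ and $\theta,\eta\in(0,1)$ with the following property. Let $(u,m)$ be a weak solution in $Q_R$ with $0\le u\le1$ on $\{m>0\}$ and $\varepsilon+\int_{Q_R}m^{\beta+1}\le\eta$. Then*
$$\operatorname{osc}_{Q_{1/2}\cap\{m>0\}}u\le1-\theta.$$

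*Proof.* Let $v=\min(u_+,1)$ and $Q'_\rho=Q_\rho+(T,0)$, where $T>2^{\alpha+1}$. Choose $R$ so that $Q_2\cup Q_2'\Subset Q_R$.

By (3.4), $v_t+b\cdot Dv\ge-G-C|b|^{\alpha'}$ for every constant vector $b$. Mollify, and integrate along the segment from $z=(t,x)\in Q_2$ to $z'=(t',x')\in Q_2'$:
$$v_\delta(z)-v_\delta(z')\le C\frac{|x-x'|^{\alpha'}}{(t'-t)^{\alpha'-1}}+(t'-t)\int_0^1G_\delta\big((1-s)z+sz'\big)\,ds.$$
Fix $T$ so that the first term on the right is at most $1/4$. Integrate in $z$ and $z'$, changing variables in $z$ for $s\le1/2$ and in $z'$ for $s>1/2$. Letting $\delta\to0$, we obtain
$$\int_{Q_2}(v-\tfrac58)_+\int_{Q_2'}(\tfrac38-v)_+\le\int_{Q_2}\int_{Q_2'}\big(v(z)-v(z')-\tfrac14\big)_+\le C\int_{Q_R}G.$$
For small $\eta$, the right side is at most $\nu^2$. Both integrands on the left are at most $1$. Lemma 3.2 therefore shows that $v\le3/4$ in $Q_1$ or $v\ge1/4$ in $Q_1'$. In the first case we are done.

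In the second case, work in $Z=(-1,T)\times B_1$, with $\theta\le1/20$ and
$$\psi=8\theta\Big(\frac12-|x|^2+\frac t{8T}\Big),\qquad w=(\psi-u)_+.$$
Then $\psi\le1/4$ in $Z$, $\psi\le0$ where $|x|^2\ge5/8$, and $\psi\ge\theta$ in $Q_{1/2}$. Thus $mw$ and $jw$ vanish where $|x|^2\ge5/8$ and where $t>T-1$. By Young's inequality,
$$L+\psi_t-V\cdot D\psi\ge\theta/T-C\theta^\alpha-\Lambda\varepsilon\ge0,$$
provided first $\theta$ and then $\eta$ are chosen small.

By (3.2), the nonnegative function $t\mapsto\int_{B_1}mw\,dx$ is nondecreasing. It vanishes near $T$, so it vanishes identically. Hence $u\ge\theta$ on $Q_{1/2}\cap\{m>0\}$. ∎

**Lemma 3.4.** *There is $\beta_*(d,\alpha,\Lambda)>\alpha/d$ such that, for $\beta\le\beta_*$, there are $r,\varepsilon_0\in(0,1)$ with the following property. If $(u,m)$ is a weak solution in $Q_1$, $\varepsilon\le\varepsilon_0$, and $0\le u\le1$ on $\{m>0\}$, then*
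$$\operatorname{osc}_{Q_{r/2}\cap\{m>0\}}u\le1-\theta.$$

*Proof.* Put $n=d+\alpha-\gamma=d-\alpha/\beta$. For $\ell\ge1$, let $\rho=e^{-2\ell}$ and
$$\xi=\min\big\{1,\ \big(\ell^{-1}\log(1/\|z\|)-1\big)_+\big\}.$$
This cutoff equals $1$ on $Q_\rho$, has compact support in $Q_1$, and satisfies $|\xi_t|+|D\xi|^\alpha\le2\ell^{-1}\|z\|^{-\alpha}$. Apply (3.3) with $w=(u+1)_+$:
$$\int_{Q_\rho}m^{\beta+1}\le C\ell^{-q}\int_\rho^1s^{n-1}\,ds+C\varepsilon^q.$$
Suppose $n\le1/\ell$. Then $s^n\le e^2\rho^n$ for $\rho\le s\le1$. Rescale by (3.1), with $\omega=1$, $c=0$ and $r=\rho/R$. We obtain
$$\int_{Q_R}\tilde m^{\beta+1}=r^{-n}\int_{Q_\rho}m^{\beta+1}\le C\ell^{1-q}+C\rho^{-n}\varepsilon^q.$$
Choose $\ell$ large and then $\varepsilon_0$ small, so that Lemma 3.3 applies.

It remains to check $n\le1/\ell$. This holds if $\beta\le\alpha/d$. One value of $\ell$ serves for all $\beta\in[\alpha/d,2\alpha/d]$, so it also holds up to some $\beta_*>\alpha/d$. ∎

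**Proof of Theorem B(b).** Let $O'\Subset O''\Subset O$ and $\omega_0=1+\operatorname{osc}_{O''}u$, which is finite by (a). For $z_0\in O'$, put
$$\omega_i=(1-\theta)^i\omega_0,\qquad r_i=\big((1-\theta)r/2\big)^ir_0,\qquad T_i=r_i^\alpha\omega_i^{1-\alpha},$$
and let $Z_i=z_0+(-T_i,T_i)\times B_{r_i}$. Choose $r_0$, independently of $z_0$, so that $Z_0\subset O''$ and $(r_0/\omega_0)^\alpha\le\varepsilon_0$.

The scaling (3.1) maps $Z_i$ onto $Q_1$ and $Z_{i+1}$ into $Q_{r/2}$. It gives $\varepsilon=(r_i/\omega_i)^\alpha\le\varepsilon_0$. By Lemma 3.4 and induction,
$$\operatorname{osc}_{Z_i\cap\{m>0\}}u\le\omega_i.$$
The sequences $\omega_i,r_i,T_i$ decrease geometrically, with ratios depending only on $d,\alpha,\beta,\Lambda$. Hence $|u(z)-u(z')|\le C|z-z'|^\mu$ for some $\mu>0$ with the same dependence, whenever $z,z'\in O'$ are Lebesgue points of $u$ and density points of $\{m>0\}$. ∎

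## 4. Proof of Theorem C

All three examples come from one construction. In it, mass gathers at the origin and then leaves the axis $x=0$, although $u$ is then minimal on that axis. A travelling sawtooth pattern produces the outward transport.

**Proposition 4.1.** *Let $\alpha>1$, $\lambda>1$ and $1<q<1+d/\alpha$. There are a function $u:\mathbb R^{1+d}\to[0,4]$, a function $M$ and a vector field $J$ with the following properties.*

*(i) $u$ is locally Lipschitz away from the origin, with $u(t,0)=0$ for $t>0$ and $u(t,0)=4$ for $t<0$.*

*(ii) Almost everywhere, $E:=-u_t>0$, $|Du|^\alpha\le CE$ and $E\le C\|z\|^{-\alpha}$. The distributional derivatives satisfy $u_t\in L^q_{\rm loc}$ and $Du\in L^{\alpha q}_{\rm loc}$.*

*(iii) $M\simeq E^{q-1}$ and $J=c\,E^{q-\lambda/\alpha}|Du|^{\lambda-2}Du$, with a measurable scalar $c\simeq1$.*

*(iv) $M_t=\operatorname{div}J$ in distributions on $\mathbb R^{1+d}$.*

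*Proof.* Let $r=|x|$. We construct $u(t,r)$ and $\Psi(t,r)$, and set
$$M=r^{1-d}\Psi_r,\qquad J=r^{1-d}\Psi_t\,\frac xr.$$
Put
$$n=d-\alpha(q-1)>0,\qquad\sigma=\alpha'(q-1),\qquad N=d+\sigma,\qquad\kappa_0=\sigma/N.$$
Since $N-\alpha\sigma=n>0$, we have $\kappa_0<1/\alpha$. We can therefore choose $\kappa,A,B$ with
$$\kappa_0<\kappa<1/\alpha,\qquad\alpha<A<1/\kappa,\qquad\kappa_0/\kappa<B<1.\tag{4.1}$$

*The region $|t|\le r^\alpha$.* With $y=t/r^\alpha$, set
$$u=2-y,\qquad\Psi=r^n\exp\Big(\frac n{2\alpha\lambda}\big(|y|^\lambda-1\big)\Big).$$
Then
$$E=r^{-\alpha},\qquad u_r=\frac{\alpha y}r,\qquad\Psi_r=\frac nr\Big(1-\frac{|y|^\lambda}2\Big)\Psi,\qquad\Psi_t=\frac n{2\alpha}\,\frac{|y|^{\lambda-2}y}{r^\alpha}\,\Psi.$$
Hence $M\simeq r^{n-d}=E^{q-1}$. The functions $\Psi_t$ and $u_r$ have the same sign, and
$$|J|\simeq r^{1-\alpha q}|y|^{\lambda-1}\simeq E^{q-\lambda/\alpha}|u_r|^{\lambda-1}.$$
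So (iii) and the pointwise bounds in (ii) hold here.

*The region $t\ge r^\alpha$.* Put $s=\log t$, $\varrho=\log r$, and
$$\chi=\min\big\{\operatorname{dist}(\varrho-\kappa s,\mathbb Z),\ \kappa(s-\alpha\varrho)\big\}\in[0,\tfrac12].$$
Define
$$U=\alpha\varrho-s-A\chi,\qquad P=\varrho-\kappa_0s+B\chi,\qquad u=e^{U/(\alpha-1)},\qquad\Psi=e^{NP}.$$
On $t=r^\alpha$ we have $\chi=0$, $u=1$ and $\Psi=r^n$. These values match the first region.

Almost everywhere, $(\chi_s,\chi_\varrho)$ takes one of three values. The signs in the table follow from (4.1).

| $(\chi_s,\chi_\varrho)$ | $U_s$ | $P_\varrho$ | $U_\varrho$ | $P_s$ |
|---|---|---|---|---|
| $(-\kappa,1)$ | $-1+A\kappa<0$ | $1+B>0$ | $\alpha-A<0$ | $-\kappa_0-B\kappa<0$ |
| $(\kappa,-1)$ | $-1-A\kappa<0$ | $1-B>0$ | $\alpha+A>0$ | $B\kappa-\kappa_0>0$ |
| $(\kappa,-\alpha\kappa)$ | $-1-A\kappa<0$ | $1-B\alpha\kappa>0$ | $\alpha+A\alpha\kappa>0$ | $B\kappa-\kappa_0>0$ |

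Thus $u_t<0$, $\Psi_r>0$, and $u_r$ and $\Psi_t$ have the same sign. Since $\chi$ is bounded,
$$u\simeq t(r/t)^{\alpha'},\qquad\Psi\simeq r^d(r/t)^\sigma.$$
All entries of the table are nonzero constants, so
$$E\simeq|u_r|^\alpha\simeq(r/t)^{\alpha'}\le1/t,\qquad M\simeq(r/t)^\sigma\simeq E^{q-1},\qquad|J|\simeq(r/t)^{\sigma+1}\simeq E^{q-1/\alpha}.$$
Again (iii) and the pointwise bounds in (ii) hold.

*The region $t\le-r^\alpha$.* Set $u(t,r)=4-u(-t,r)$ and $\Psi(t,r)=\Psi(-t,r)$. The formulas in the first region have the same symmetry, so the pieces match. The reflection preserves $u_t$ and $\Psi_r$ and reverses the signs of both $u_r$ and $\Psi_t$. All the relations above therefore persist.

*The axis.* The function $u$ and the field $W=r^{-d}\Psi x$ are locally Lipschitz where $r>0$. Near a point $(t,0)$ with $t\ne0$, the estimates above show that they have bounded derivatives and extend continuously to the axis. There $W=0$, and $u$ has the values stated in (i). This proves (i). Since $M=\operatorname{div}W$ and $J=W_t$, (iv) holds away from the origin.

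*The origin.* We have $M\le C\|z\|^{\alpha-\alpha q}$ and $|J|\le C\|z\|^{1-\alpha q}$, and both bounds are locally integrable. Let $\xi_\rho$ vanish on $Q_\rho$ and equal $1$ outside $Q_{2\rho}$, with $|\partial_t\xi_\rho|\le C\rho^{-\alpha}$ and $|D\xi_\rho|\le C/\rho$. Then
$$\int M|\partial_t\xi_\rho|+|J||D\xi_\rho|\le C\rho^{d+\alpha-\alpha q}=C\rho^n\to0.$$
This proves (iv). Since $u$ is bounded, the same cutoffs show that its pointwise derivatives are its distributional derivatives. They have the integrability stated in (ii) because $\alpha q<d+\alpha$. ∎

By (i), $u$ has no representative continuous at the origin. It remains to choose the parameters. In each case the energy density is comparable to $E^q\in L^1_{\rm loc}$.

**Proof of (a).** Take $q=1+1/\beta$ and $\lambda=\alpha$. The condition $q<1+d/\alpha$ is exactly $\beta>\alpha/d$. Put $m=M$, so that $m^\beta\simeq E$. By (iii), $J=ma|Du|^{\alpha-2}Du$ with $a\simeq1$. By (ii),
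$$b:=m^{-\beta}\Big(E+\frac a\alpha|Du|^\alpha\Big)\simeq1.$$
The Hamilton–Jacobi equation now holds a.e., and (iv) is the continuity equation.

Locally, $(u_t,Du)\in L^q\times L^\gamma$ and $(m,j)\in L^{q'}\times L^{\gamma'}$. Mollifying $u$ therefore justifies the product rule
$$\partial_t(mu)-\operatorname{div}(ju)=mu_t-j\cdot Du=-mL.$$
So (W) holds.

**Proof of (b).** Regard $t$ as the space variable $x_0$. Take $\alpha=\alpha_1/\alpha_0$, $q=\alpha_0(1+1/\beta)$ and $\lambda=\alpha_1$. The hypothesis is again $q<1+d/\alpha$. Put $m=E^{\alpha_0/\beta}=E^{q-\lambda/\alpha}$. By (iii) and (iv), the field
$$(-M,J)=m\big(a_0|u_t|^{\alpha_0-2}u_t,\ a_1|Du|^{\alpha_1-2}Du\big)$$
is divergence free, with $a_0,a_1\simeq1$. Define $b$ by the equation $H=0$. Then $b\simeq1$, because $|Du|^{\alpha_1}\le CE^{\alpha_0}=Cm^\beta$.

**Proof of (c).** Take $q=s_0$, $\alpha=s_1/s_0$ and $\lambda=s_1$. Then $q-\lambda/\alpha=0$, and the hypothesis is $q<1+d/\alpha$.

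Use the same functions $u(t,r)$ and $\Psi(t,r)$, with $r$ now the $\ell^{s_1'}$ norm of $x$. Since $x\cdot Dr=r$, we still have $\operatorname{div}W=M$, and (i), (ii) and (iv) are unchanged. For this norm, $|\partial_ir|^{s_1-2}\partial_ir=x_i/r$. Hence
$$-M=a_0|u_t|^{s_0-2}u_t,\qquad J_i=c\,|u_r|^{s_1-2}u_r\,\frac{x_i}r=c\,|\partial_iu|^{s_1-2}\partial_iu,$$
with $a_0,c\simeq1$. So (iv) is the required equation, with $a_i=c$ for $i\ge1$. ∎
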